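\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\act}{\mathit{Act}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\Any}{\mathsf{Any}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Two}{\mathsf{Two}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\cls}{\mathsf{close}}

\begin{document}

\title[Auxiliary operators in the ltbt spectrum]{The power and the limits of auxiliary operators in the linear time-branching time spectrum}
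\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nested semantics in van Glabbeek's spectrum have no finite axiomatization over the basic process algebra BCCSP. The classic remedy for such a situation is to add auxiliary operators, and we study when it works. We prove that possible futures, trace simulation and all the higher nested trace semantics have no finite axiomatization in \emph{any} extension of BCCSP in de Simone format, even with auxiliary actions and with all the laws of bisimilarity given for free. By contrast, 2-nested and 3-nested simulation, the four linear semantics in the layer of 2-nested simulation, and impossible futures do have finite unconditional axiomatizations in such extensions, both as preorders and as equivalences. Finally, once a single fixed conditional axiom, prefix cancellation, is allowed, a compositional semantics that satisfies it is finitely axiomatizable with auxiliary operators if and only if it is recursively enumerable.
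\end{abstract}

\maketitle

\section{Introduction}

The work of Hennessy and Milner~\cite{HM85} and of Bergstra and Klop~\cite{BK84} made equational axioms one of the standard ways of presenting a process semantics. It soon became clear that the existence of a \emph{finite} axiomatization depends on the language. Parallel composition has none modulo bisimilarity~\cite{Mol90}, but it acquires one when two auxiliary operators are added~\cite{BK84}. Aceto, Bloom and Vaandrager~\cite{ABV94} later turned this remedy into a general method.

Van Glabbeek's linear time-branching time spectrum~\cite{Gla01} organizes the semantics coarser than bisimilarity. De Frutos Escrig, Gregorio Rodr\'iguez, Palomino and Romero Hern\'andez~\cite{FGPR13} showed that it splits into layers. Each layer is governed by a constraint $N$ and contains the $N$-constrained simulation, with a diamond of four linear semantics below it. They also proposed uniform axioms, such as
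\[
N(x,y)\ \Rightarrow\ x\preceq x+y,
\]
and they discussed the objection that side conditions could conceal the complexity of a semantics.

From ready simulation downwards the objection is harmless: over a finite alphabet the conditions can be eliminated~\cite{Gla01,BFN03}. In the two upper layers $N$ is trace equivalence or simulation equivalence. These layers contain possible futures~\cite{RB81}, impossible futures and 2-nested simulation~\cite{GV92}, and none of these three equivalences is finitely axiomatizable over BCCSP~\cite{AFGI04,CFG15}. Those results do not tell us whether the fault lies with the semantics or with the poverty of BCCSP. Could suitable auxiliary operators do for these semantics what the left merge does for parallel composition?

We answer this question for operators in de Simone format~\cite{dS85}. This format covers the usual parallel compositions, restriction, relabelling, and the left and communication merges, and it preserves all the semantics just mentioned.

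\subsection{Overview of results}

We fix a finite set of at least two actions. Completeness always means ground-completeness for the BCCSP processes over these actions. An extension may add both operators and actions.

\begin{itemize}
\item Our main result is that \emph{no choice of de Simone operators yields a finite axiomatization of possible futures} (Theorem~\ref{thm:neg} and Corollary~\ref{cor:neg}). The same holds for every semantics between trace simulation and possible futures, and for the $n$-nested trace semantics for every $n\geq2$. There is no restriction on the number or the arities of the operators, and infinitely many laws of bisimilarity may be added.

\item The other simulation and linear semantics in the two upper layers \emph{are} finitely axiomatizable with auxiliary operators, and so is 3-nested simulation (Theorem~\ref{thm:pos}). Apart from laws of bisimilarity, each needs one unconditional axiom with one variable. Table~\ref{tab:main} shows the resulting classification. For impossible futures no auxiliary actions are needed (Proposition~\ref{prop:if}).

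\item One conditional axiom, the same for all the semantics, removes the obstruction. With prefix cancellation, every recursively enumerable compositional semantics that satisfies this law becomes finitely axiomatizable (Theorem~\ref{thm:can}). This covers all the nested trace and nested simulation semantics.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Constraint $N$ & simulation & ready trace & readiness & failure trace & failures\\
 & $\le^b_N$ & $\le^l_N$ & $\le^{lf}_N$ & $\le^{l\supseteq}_N$ & $\le^{lf\supseteq}_N$\\
\hline
simulation ($S$) & yes (2S) & yes & yes & yes & yes\\
traces ($T$) & \textbf{no} (TS) & \textbf{no} & \textbf{no} (PF) & yes & yes (IF)\\
\hline
\end{tabular}
\medskip
\caption{Finite axiomatizability with auxiliary operators. Each entry holds for the preorder and for the equivalence.}
\label{tab:main}
\end{table}

\subsection{Some related work}

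The closest negative results concern fixed languages. Over BCCSP, the nested semantics were treated by Aceto, Fokkink, van Glabbeek and Ing\'olfsd\'ottir~\cite{AFGI04}, and trace simulation by Aceto, de Frutos Escrig and Ing\'olfsd\'ottir~\cite{AFI17}. Chen, Fokkink and van Glabbeek~\cite{CFG15} proved that the impossible futures preorder is finitely axiomatizable while its equivalence is not. The negative results for nested semantics persist when parallel composition is added~\cite{ACILP22}.

General techniques for carrying negative results to other languages are asked for in~\cite{AACIL21}. One such technique, based on reductions, is given in~\cite{AFIM10}. A negative result in which an operator is left unspecified appears in~\cite{ACFIL20}. It concerns bisimilarity over CCS with one additional binary de Simone operator, under further assumptions. We know of no earlier result for a semantics in the spectrum that excludes all de Simone extensions. Like those papers, we follow Moller's strategy~\cite{Mol90} of finding a property that survives every step of a derivation. The new difficulty is that we know nothing about the operators in the axioms beyond their format.

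On the positive side we use the elimination procedure of~\cite{ABV94}, which Gazda and Fokkink~\cite{GF13} studied for semantics coarser than bisimilarity. Bergstra and Tucker~\cite{BT87} showed that every computable algebra has a finite equational specification with hidden functions. Hence our question is only of interest when the auxiliary operators are required to have an operational meaning. Theorem~\ref{thm:can} is in the spirit of their results and of the expressiveness results in~\cite{dS85}.

\subsection{Paper structure}

Section~\ref{sec:prel} contains the basic definitions. Section~\ref{sec:neg} proves the negative results and Section~\ref{sec:pos} the positive ones. Section~\ref{sec:can} deals with cancellation, and Section~\ref{sec:concl} lists the cases that remain open.

\section{Preliminaries}\label{sec:prel}

Let $\act$ be a finite set containing two distinct actions $a$ and $b$. For a set of actions $B$, the language BCCSP$(B)$ has the constant $\nil$, a prefix $cx$ for each $c\in B$, and the choice $x+y$. As usual $cp\tran{c}p$, and $p+q$ has the transitions of $p$ and those of $q$. Bisimilarity $\sim$ is axiomatized over BCCSP by the laws stating that $+$ is associative, commutative and idempotent with unit $\nil$~\cite{HM85}. We use these laws without mention. If $p\tran{w}p'$ for a word $w$, possibly the empty word $\varepsilon$, we call $p'$ a \emph{$w$-derivative} of $p$.

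\begin{defi}
A \emph{de Simone language} extends BCCSP$(B)$, for some finite $B\supseteq\act$, with any number of operators. Each operator has finitely many rules of the form
\[
\frac{\{x_i\tran{c_i}y_i\mid i\in I\}}{f(x_1,\dots,x_k)\tran{c}t}\,.
\]
Here $I\subseteq\{1,\dots,k\}$, the variables $x_i,y_i$ are distinct, and $t$ is \emph{linear} (no variable occurs twice) with variables among the $y_i$ for $i\in I$ and the $x_i$ for $i\notin I$.
\end{defi}

Closed terms are called \emph{processes}, and they are finitely branching. A process is \emph{finite} if the length of its traces has a maximum, its \emph{depth}. A language is \emph{finitary} if it has finitely many operators and all its processes are finite.

By structural induction, every linear term $t$ has a finite set of \emph{ruloids}. These are derived rules of the form above, with $t$ as source, whose instances are exactly the transitions of the closed instances of $t$. We also count among them the \emph{idle} ruloid $t\tran{\varepsilon}t$, which has no premises.

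\begin{defi}\label{def:sem}
Let $N$ be a preorder on processes.
\begin{itemize}
\item $\le^b_N$ is the largest simulation contained in $N$.
\item $p\le^l_Nq$ if for every computation $p=p_0\tran{c_1}\cdots\tran{c_m}p_m$, with $m\ge0$, there is a computation $q=q_0\tran{c_1}\cdots\tran{c_m}q_m$ such that $p_i\,N\,q_i$ for all $i$.
\item $\le^{lf}_N$ is defined in the same way, but requiring only $p_m\,N\,q_m$.
\end{itemize}
\end{defi}

Clearly ${\le^b_N}\subseteq{\le^l_N}\subseteq{\le^{lf}_N}\subseteq N$. When $N$ is the universal relation, $\le^b_N$ is the simulation preorder $\sqsubseteq_S$ and $\le^{lf}_N$ is trace inclusion $\sqsubseteq_T$. Their kernels are $\equiv_S$ and $\equiv_T$.

For $N\in\{S,T\}$ we follow the notation of~\cite{FGPR13}. The preorders $\le^b_N,\le^l_N,\le^{lf}_N$ use the constraint $\equiv_N$, while $\le^{l\supseteq}_N,\le^{lf\supseteq}_N$ use the constraint $\sqsupseteq_N$. Thus $\le^b_S$ is 2-nested simulation, $\le^b_T$ is trace simulation, $\le^{lf}_T$ is possible futures and $\le^{lf\supseteq}_T$ is impossible futures.

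The $(n+1)$-nested simulation preorder is $\le^b_N$, where $N$ is $n$-nested simulation equivalence. For the nested trace semantics, let $\equiv_0$ be the universal relation, let ${\sqsubseteq_{n+1}}={\le^{lf}_{\equiv_n}}$, and let $\equiv_{n+1}$ be its kernel. Then $\sqsubseteq_1$ is trace inclusion and $\sqsubseteq_2$ is possible futures.

We also need bisimilarity up to depth $h$. The relation $\sim_0$ is universal, and $p\sim_{h+1}q$ if every transition of either process is matched by one of the other with the same label and a $\sim_h$-related target. Since $B$ is finite, $\sim_h$ has finitely many classes.

The next lemma is a standard kind of result; see~\cite{BFG04}.

\begin{lem}\label{lem:cong}
In every de Simone language, each $\sim_h$ is a congruence, and if $N$ is a precongruence then so are $\le^b_N$, $\le^l_N$ and $\le^{lf}_N$. Hence all the semantics above are precongruences.
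\end{lem}
\begin{proof}
For $\sim_h$ and $\le^b_N$, a transition of an instance of a linear term is matched by applying the same ruloid to matching transitions of the arguments, using induction on $h$ in the first case.

A computation of such an instance consists of a sequence of ruloids together with one computation of each argument, which ends if the argument is discarded. Replace the computations of the arguments by matching ones and keep the ruloids. Since $N$ is a precongruence, the result is a matching computation for $\le^l_N$ or $\le^{lf}_N$, respectively.
\end{proof}

An inequation $t\preceq u$ is \emph{sound} for a relation if all its closed instances, in the whole language, belong to it. An equation $t\simeq u$ stands for two inequations. Derivations use reflexivity, transitivity, substitution and closure under contexts. So a closed inequation is derivable from $E$ exactly when its left side can be transformed into its right side by steps
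\[
C[\sigma t]\ \preceq\ C[\sigma u],
\]
where $t\preceq u$ is in $E$, $\sigma$ is a closed substitution, and $C$ is a closed context with one hole.

\begin{defi}\label{def:aux}
A preorder or equivalence is \emph{finitely axiomatizable with auxiliary operators} if, in some de Simone language, a finite set of sound unconditional inequations proves all its valid inequations between closed BCCSP$(\act)$ terms.
\end{defi}

Any finite, sound and ground-complete axiomatization of a de Simone language satisfies this definition.

\begin{lem}[\cite{ABV94}]\label{lem:elim}
Every finitary de Simone language has a finitary de Simone extension, with the same actions, in which finitely many equations sound for $\sim$ prove every process equal to a BCCSP process.
\end{lem}
\begin{proof}
For each rule $r$ of a non-BCCSP operator $f$, add an operator $f_r$ with only that rule. Erasing the subscripts gives a simulation, so all processes remain finite. Take the equation $f(\bar x)\simeq\sum_rf_r(\bar x)$. For each argument tested by $r$, take equations saying that $f_r$ distributes over $+$ and gives $\nil$ on $\nil$ or on a wrong prefix. Finally, if $r$ has premises $x_i\tran{c_i}y_i$, label $c$ and target $t$, take $f_r(\dots,c_iy_i,\dots)\simeq ct$. By structural induction every process is provably a sum of prefixed processes. Induction on the depth concludes the proof.
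\end{proof}

\section{Semantics for which no auxiliary operators suffice}\label{sec:neg}

Throughout this section we fix $n\ge1$ and study $\sqsubseteq_{n+1}$. The reader may keep in mind the case $n=1$ of possible futures.

The idea is the following. Modulo $\equiv_n$, a summand may be redundant because its observations are spread over very many other summands. We show that a sound axiom, in any context, can exploit such a redundancy of a suitably uniform summand only when boundedly many other summands are involved.

\subsection{A family of valid equations}

We start from the usual processes separating the nested trace equivalences (compare~\cite{KS90}):
\[
G_0=a\nil,\qquad H_0=b\nil,\qquad G_{m+1}=a(G_m+H_m),\qquad H_{m+1}=aG_m+aH_m .
\]

\begin{lem}\label{lem:GH}
We have $G_m\equiv_mH_m$. However, there are no transitions $G_m\tran{c}p$ and $H_m\tran{c}q$ with $p\equiv_mq$.
\end{lem}
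\begin{proof}
This is clear for $m=0$. Assume it for $m$. By congruence, $G_m\equiv_mG_m+H_m\equiv_mH_m$ and $G_{m+1}\equiv_mH_{m+1}$. For words of length at least two, $G_{m+1}$ and $H_{m+1}$ have the same derivatives. Hence $G_{m+1}\equiv_{m+1}H_{m+1}$. The second claim for $m$ shows that $G_m+H_m$ is $\equiv_{m+1}$-equivalent neither to $G_m$ nor to $H_m$, which is the second claim for $m+1$.
\end{proof}

Put $G=G_{n-1}$ and $H=H_{n-1}$, and write $G=ag$. For $r\ge1$, consider the complete binary tree of depth $r$, with one $a$-transition and one $b$-transition at each inner node. Let $K$ be this tree with $G$ at every leaf. For $w\in\{a,b\}^r$, let $L_w$ be the tree with $G$ at the leaf $w$ and $H$ at all other leaves. Define
\[
X=\sum_{w\in\{a,b\}^r}bL_w,\qquad Y=X+bK,\qquad P_r=aY,\qquad Q_r=aX+aY .
\]

\begin{prop}\label{prop:valid}
$P_r$ and $Q_r$ are related in both directions by $\le^b_{\equiv_n}$. For $n=1$ this remains true with ready trace equivalence as the constraint.
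\end{prop}
\begin{proof}
Since $G\equiv_{n-1}H$, corresponding nodes of the trees $K$ and $L_w$ are $\equiv_{n-1}$-equivalent. In particular $X\equiv_{n-1}Y$. Every computation of $K$ follows the path to some leaf $w$ and possibly continues in $G$, so it is matched state by state in $L_w$. Thus $X\equiv_nY$. For $n=1$ the matched states have the same initial actions, so $X$ and $Y$ are ready trace equivalent. In both cases the pairs $(P_r,Q_r)$, $(Q_r,P_r)$ and $(X,Y)$, together with the identity, form a constrained simulation.
\end{proof}

Call a process \emph{marked} if it has an $a$-derivative $\equiv_{n-1}$-equivalent to $g$. Then $G$ is marked and, by Lemma~\ref{lem:GH}, $H$ is not.

\begin{defi}
Let $z$ be a process.
\begin{itemize}
\item $z$ is \emph{full} if, for every $v\in\{a,b\}^*$ with $|v|<r$, all its $v$-derivatives can perform both $a$ and $b$, and, for every $v\in\{a,b\}^r$, all its $v$-derivatives are marked.
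\item $z$ is \emph{thin} if it has a marked $w$-derivative for at most one $w\in\{a,b\}^r$.
\end{itemize}
\end{defi}

A full process has a marked $w$-derivative for all $2^r$ words $w$, so it is not thin. The process $K$ is full and each $L_w$ is thin.

Put $h=n+1$, and abbreviate $\le^b_{\sim_h}$ by $\unlhd$ and $\le^{lf}_{\sim_h}$ by $\ll$. Both are precongruences, and ${\unlhd}\subseteq{\ll}$.

\begin{lem}\label{lem:transfer}\hfill
\begin{enumerate}
\item If $z$ has a marked $w$-derivative, and $z\equiv_nz'$ or $z\ll z'$, then so has $z'$.
\item If $z\unlhd z'$ and $z'$ is full, or thin, then so is $z$.
\item If $p\sqsubseteq_{n+1}P_r$, then every $ab$-derivative of $p$ is full or thin.
\end{enumerate}
\end{lem}
\begin{proof}
First, being marked is invariant under $\sim_h$. For $n=1$ it just means being able to perform $a$. For $n\ge2$, any process $\equiv_{n-1}$-equivalent to $g$ has depth $n-1$, so it is bisimilar to every process $\sim_n$-related to it.

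(1) The case of $\ll$ follows from this invariance. Having a marked $w$-derivative means having a $wa$-derivative in the $\equiv_{n-1}$-class of $g$, and $\equiv_n$ preserves this by definition.

(2) Every $v$-derivative of $z$ is $\sim_h$-related to a $v$-derivative of $z'$.

(3) An $ab$-derivative $z$ of $p$ is $\equiv_n$-equivalent to some $L_w$ or to $K$. In the first case it is thin, by (1). Suppose that $z\equiv_nK$, and let $z'$ be a $v$-derivative of $z$, with $v\in\{a,b\}^*$ and $|v|\le r$. Being an $abv$-derivative of $p$, the process $z'$ is $\equiv_n$-equivalent to an $abv$-derivative of $P_r$. If $|v|<r$, it can therefore perform $a$ and $b$.

If $|v|=r$, then $z'\equiv_nG$ or $z'\equiv_nH$. Suppose the latter and take a transition $H\tran{c}q$. Then $z$ has a $vc$-derivative $\equiv_{n-1}$-equivalent to $q$, and hence so has $K$. That derivative of $K$ is a $c$-derivative of $G$, contradicting Lemma~\ref{lem:GH}. So $z'\equiv_nG$, and $z'$ is marked.
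\end{proof}

\subsection{The impossibility theorem}

\begin{thm}\label{thm:neg}
Let $E$ be a set of inequations over an arbitrary de Simone language. Suppose that all of them are sound for $\sqsubseteq_{n+1}$, and that all but finitely many are sound for bisimilarity. Then $E\nvdash Q_r\preceq P_r$ for all sufficiently large $r$.
\end{thm}
\begin{proof}
Let $E_0$ be the finite set of axioms in $E$ that are not sound for bisimilarity. When speaking of the ruloids of a side of an axiom, we make it linear by treating different occurrences of a variable as different variables. Let $k\ge1$ bound the number of variable occurrences in each side of an axiom of $E_0$. Let $R\ge1$ bound the number of ruloids of each such side, and of each target of those ruloids. Let $\nu$ be the number of $\sim_h$-classes, and put
\[
\kappa=k+2k|B|\nu,\qquad M=k+2kR\kappa^k+|B|\nu .
\]
None of these numbers depends on $r$. We take any $r$ with $2^r>RM^k$ and suppose that $E\vdash Q_r\preceq P_r$.

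\medskip\noindent\emph{Step 1: the critical application of an axiom.}
Consider the property of having an $a$-derivative with no full $b$-derivative. It holds for $Q_r$, because of $X$, and it fails for $P_r$. So it is lost at some step $C[\sigma t]\preceq C[\sigma u]$ of the derivation. The property is invariant under bisimilarity, so $t\preceq u$ belongs to $E_0$. By soundness and Lemma~\ref{lem:cong}, $C[\sigma t]\sqsubseteq_{n+1}P_r$.

Choose an $a$-derivative of $C[\sigma t]$ with no full $b$-derivative. It is obtained from a ruloid of $C$, so it has the form $C'[p]$, where $\sigma t\tran{c}p$ and $c\in B\cup\{\varepsilon\}$. Here $c=\varepsilon$ if the ruloid has no premise, and $C'$ has at most one hole. Lemma~\ref{lem:transfer}(3) gives
\begin{equation}\label{eq:thin}
\text{every $b$-derivative of $C'[p]$ is thin.}
\end{equation}
The same ruloid applies to $C[\sigma u]$, which lacks the property. Therefore
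\begin{equation}\label{eq:full}
\text{whenever $\sigma u\tran{c}q$, the process $C'[q]$ has a full $b$-derivative.}
\end{equation}

\medskip\noindent\emph{Step 2: boundedly many types of answers.}
An \emph{edge} is a triple $(x,e,s)$, where $x$ is a variable of $t$ or $u$ and $\sigma(x)\tran{e}s$ with $e\in B$. A move of $\sigma t$ or $\sigma u$ is specified by a ruloid and one edge for each of its premises. Fix such a specification of $\sigma t\tran{c}p$, and call its at most $k$ edges \emph{pinned}.

We partition the edges into \emph{blocks}. Each pinned edge is a block on its own. Two other edges are in the same block if they have the same variable, the same label and $\sim_h$-related targets. There are at most $\kappa$ blocks.

An \emph{answer} is a move of $\sigma u$ with label $c$. Its \emph{type} consists of its ruloid and the block of the edge used for each premise. At most $R\kappa^k$ types occur. For each type $\theta$ that occurs, fix an answer $\sigma u\tran{c}q_\theta$ of that type. Using~\eqref{eq:full}, fix also a transition from $C'[q_\theta]$ to a full $b$-derivative. This transition consists of a ruloid of $C'$ and a move of $q_\theta$, possibly idle. The latter uses at most $k$ transitions of the processes that occupy the variable positions in $q_\theta$.

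Add to the language a unary operator $F_\theta$ whose only rule is that ruloid of $C'$. Lemma~\ref{lem:cong} applies to the enlarged language. Then $F_\theta(q_\theta)$ has a full $b$-derivative, while all the $b$-derivatives of $F_\theta(p)$ are thin, by~\eqref{eq:thin}.

\medskip\noindent\emph{Step 3: pruning the substitution.}
We declare some transitions \emph{retained}. First, we retain those used as premises in the fixed moves of $\sigma t$, of $\sigma u$ and of the processes $q_\theta$. There are at most $k+2kR\kappa^k$ of them. Second, for every process we retain one outgoing transition for each combination of label and $\sim_h$-class of target that occurs. So every process has at most $M$ retained outgoing transitions. Define
\[
s^-=\sum\{es'\mid s\tran{e}s'\text{ is retained}\},\qquad
\sigma^-(x)=\sum\{es^-\mid \sigma(x)\tran{e}s\text{ is retained}\}.
\]
The retained transitions of the second kind ensure that $s^-\sim_{h+1}s$ and $\sigma^-(x)\sim_{h+1}\sigma(x)$. It follows that $s^-\unlhd s$ and $\sigma^-(x)\unlhd\sigma(x)$.

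The fixed moves can be replayed under $\sigma^-$. An occurrence of $x$ that does not move holds $\sigma^-(x)$, and one that moves along $(x,e,s)$ holds $s^-$. This gives moves $\sigma^-t\tran{c}\widehat p$ and $\sigma^-u\tran{c}\widehat q_\theta$, with $\widehat p\unlhd p$ and $\widehat q_\theta\unlhd q_\theta$.

The fixed move of $q_\theta$ can be replayed from $\widehat q_\theta$ as well, and its target is $\unlhd$-below the original one. By Lemma~\ref{lem:transfer}(2),
\begin{equation}\label{eq:full2}
F_\theta(\widehat q_\theta)\text{ has a full $b$-derivative.}
\end{equation}
On the other hand, $\widehat p$ is an instance of the target of a ruloid of $t$, with at most $k$ arguments, each having at most $M$ transitions. Thus $\widehat p$ has at most $RM^k$ moves, the idle one included. Since $F_\theta(\widehat p)\unlhd F_\theta(p)$, the same lemma gives
\begin{equation}\label{eq:thin2}
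F_\theta(\widehat p)\text{ has at most $RM^k$ $b$-derivatives, all of them thin.}
\end{equation}

\medskip\noindent\emph{Step 4: merging the blocks.}
Soundness under $\sigma^-$ provides an answer to $\widehat p$, but it need not be one of the $\widehat q_\theta$. To overcome this we merge all the answers of each type. For a block $\beta$ containing a retained edge, let $e_\beta$ be its label and put
\[
m_\beta=\sum\{s^-\mid (x,e_\beta,s)\in\beta\text{ is retained}\},\qquad
\sigma^*(x)=\sum_\beta e_\beta m_\beta ,
\]
where the last sum ranges over such blocks with variable $x$. All the processes $s^-$ in $m_\beta$ are $\sim_h$-related to each other, and hence to $m_\beta$. The derivatives of $m_\beta$ by nonempty words are exactly those of these processes. Also, $\sigma^*(x)\sim_{h+1}\sigma^-(x)$. Consequently, for each $s^-$ in $m_\beta$,
\begin{equation}\label{eq:merge}
s^-\ll m_\beta,\qquad\text{and}\qquad \sigma^-(x)\ll\sigma^*(x)\ll\sigma^-(x).
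\end{equation}

Replay the fixed move of $\sigma t$ under $\sigma^*$, obtaining $\sigma^*t\tran{c}p^*$. Pinned edges are singleton blocks, so the occurrences that move hold the same processes in $p^*$ as in $\widehat p$. By~\eqref{eq:merge}, $p^*\ll\widehat p$.

The substitution $\sigma^*$ takes its values in the original language. By soundness of $t\preceq u$ there is a move $\sigma^*u\tran{c}q^*$ with $q^*\equiv_np^*$. It is specified by a ruloid of $u$ and a block for each premise, and these data form a type $\theta$ that occurs. By~\eqref{eq:merge}, $\widehat q_\theta\ll q^*$. Applying $F_\theta$ we obtain
\[
F_\theta(\widehat q_\theta)\ \ll\ F_\theta(q^*)\ \equiv_n\ F_\theta(p^*)\ \ll\ F_\theta(\widehat p).
\]
By~\eqref{eq:full2}, the first process has a marked $bw$-derivative for every $w\in\{a,b\}^r$. By Lemma~\ref{lem:transfer}(1), so has the last one. Now~\eqref{eq:thin2} gives $2^r\le RM^k$, a contradiction.
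\end{proof}

\begin{cor}\label{cor:neg}
Let $n\ge1$. No preorder or equivalence that contains the kernel of $\le^b_{\equiv_n}$ and is contained in $\sqsubseteq_{n+1}$ is finitely axiomatizable with auxiliary operators. This applies to trace simulation, to $\le^l_T$, to possible futures, to all higher nested trace preorders, and to their kernels.
\end{cor}
\begin{proof}
Sound axioms for such a relation are sound for $\sqsubseteq_{n+1}$. By Proposition~\ref{prop:valid}, they would have to prove $Q_r\preceq P_r$ for every $r$.
\end{proof}

\begin{rem}
By the second part of Proposition~\ref{prop:valid}, the conclusion also holds for $\le^b_N$, $\le^l_N$ and $\le^{lf}_N$ whenever $N$ lies between ready trace equivalence and trace equivalence. So each of the classic linear semantics, when used as a constraint, produces the same obstruction.
\end{rem}

\section{Unconditional axioms for the remaining semantics}\label{sec:pos}

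We first generate the semantics by laws with side conditions and arbitrary contexts. Then we show that the instances of the laws we need are the outputs of finite-state de Simone operators. In this section processes are finite and are considered up to bisimilarity.

\subsection{Generating the semantics}

Let $N\in\{S,T\}$. Note that $y\sqsubseteq_Nx$ if and only if $x+y\equiv_Nx$. Every BCCSP context has the form $r_0+c_1(r_1+\dots+c_m(r_m+[\ ])\cdots)$, and we call $c_1\cdots c_m$ its \emph{trace}. Consider the following laws of absorption, merging and grafting, where $C$ and $D$ are contexts with the same trace:
\[
\begin{array}{ll}
(\mathit{Abs}_N)& x\preceq x+y\quad\text{if }y\sqsubseteq_Nx,\\
(\mathit{Mer})& c(x+y)\preceq cx+cy,\\
(\mathit{Gr})& C[x+y]+D[y+z]\preceq C[x]+D[y+z].
\end{array}
\]
We write $(\mathit{Mer}_N)$ for $(\mathit{Mer})$ restricted to $x\equiv_Ny$, and $(\mathit{Gr}_N)$ for $(\mathit{Gr})$ restricted to $y\sqsubseteq_Nx$. These are variants of the axioms $(\mathit{NS})$ and $(\mathit{ND})$ of~\cite{FGPR13}, with grafting allowed at any depth. A \emph{step} applies an absorption or merging law inside a context, or a grafting law to the whole term.

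\begin{prop}\label{prop:gen}
For each preorder below, $p$ is related to $q$ if and only if $p$ can be transformed into $q$ by steps using the indicated laws.
\[
\begin{array}{ll@{\qquad}ll}
\le^b_N: & \mathit{Abs}_N\\
\le^l_N: & \mathit{Abs}_N,\ \mathit{Mer}_N & \le^{lf}_N: & \mathit{Abs}_N,\ \mathit{Mer}_N,\ \mathit{Gr}_N\\
\le^{l\supseteq}_N: & \mathit{Abs}_N,\ \mathit{Mer} & \le^{lf\supseteq}_N: & \mathit{Abs}_N,\ \mathit{Mer},\ \mathit{Gr}
\end{array}
\]
\end{prop}
\begin{proof}
\emph{Soundness.} If $y\sqsubseteq_Nx$, the pair $(x,x+y)$ and the identity form a constrained simulation. A computation of $c(x+y)$ is matched by one of $cx+cy$ that differs only in its first two states. These are $\sqsubseteq_N$-smaller on the right, and are equivalent if $x\equiv_Ny$. For grafting, each derivative of the left side is a derivative of the right side by the same word, except for the states on the path from the root to the hole of $C$. These are matched by the corresponding states with $x$ in place of $x+y$, which are smaller, and are equivalent if $y\sqsubseteq_Nx$.

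\emph{Completeness for $b$, $l$ and $l{\supseteq}$.} We use induction on the depth of $p$. Since $q\sqsubseteq_Np$, absorption takes $p$ to $p+q$. It remains to transform each summand $cp'$ of $p$ into a sum of summands of $q$. For $b$, some $c$-derivative of $q$ is above $p'$, and the induction hypothesis applies.

For $l$, let $q'$ be the sum of all the $c$-derivatives $q_j$ of $q$ with $q_j\equiv_Np'$. For $l{\supseteq}$, take those with $q_j\sqsubseteq_Np'$. This sum is nonempty, and every computation of $p'$ is matched in one of the $q_j$, so $p'$ is below $q'$. By induction $cp'$ can be transformed into $cq'$, and merging takes this to $\sum_jcq_j$.

\emph{Completeness for $lf$ and $lf{\supseteq}$.} Let $p=p_0\tran{c_1}\cdots\tran{c_m}p_m$ be a computation. Choose for each $i$ a $c_1\cdots c_i$-derivative $q_i$ of $q$ with $q_i\equiv_Np_i$, respectively $q_i\sqsubseteq_Np_i$. Put
\[
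r^j=q_0+c_1(q_1+\dots+c_{j-1}(q_{j-1}+c_jq_j)\cdots),\qquad r^0=q_0=q .
\]
In the presence of the summand $q$, one grafting step takes $r^{j+1}$ to $r^j$, with $x=q_j$ and $y=c_{j+1}q_{j+1}$. For $lf$ its side condition holds because $c_{j+1}q_{j+1}\equiv_Nc_{j+1}p_{j+1}\sqsubseteq_Np_j\equiv_Nq_j$.

Let $q^+$ be the sum of $q$ and the processes $r^m$, one for each computation of $p$. Then $q^+$ can be transformed into $q$. By downward induction on $i$, the $i$-th state on the displayed path of $r^m$ lies between $q_i$ and $p_i$ in the order $\sqsubseteq_N$. In particular $q\sqsubseteq_Nq^+\sqsubseteq_Np$. Hence $p\le^l_Nq^+$, respectively $p\le^{l\supseteq}_Nq^+$, and the previous case takes $p$ to $q^+$.
\end{proof}

The law $(\mathit{Abs}_T)$ is the source of the obstruction in Section~\ref{sec:neg}. With unconditional merging it reduces to one of its special cases, as happens in the axiomatization of the impossible futures preorder~\cite{CFG15}.

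\begin{lem}\label{lem:un}
Every instance of $(\mathit{Abs}_T)$ follows by applying, inside contexts, $(\mathit{Mer})$ and
\[
(\mathit{Un})\qquad cx+cy\preceq cx+cy+c(x+y).
\]
\end{lem}
\begin{proof}
We use induction on the depth of $y$ and add its summands one at a time. Let $cy'\sqsubseteq_Tx$, let $x_1,\dots,x_m$ be the $c$-derivatives of $x$, and let $x'$ be their sum. Then $m\ge1$ and $y'\sqsubseteq_Tx'$. With $(\mathit{Un})$ we add the summands $c(x_1+\dots+x_i)$ in turn, and with $(\mathit{Mer})$ we remove those added for $i<m$. This gives the first step of
\[
x\ \preceq\ x+cx'\ \preceq\ x+c(x'+y')\ \preceq\ x+cy'.
\]
The second step is the induction hypothesis and the third is $(\mathit{Mer})$, repeated.
\end{proof}

\subsection{From side conditions to operators}

\begin{defi}
A \emph{tuple grammar} has finitely many nonterminals, each with an arity, and finitely many clauses
\[
R'(x_1,\dots,x_m)\ \Rightarrow\ R(t_1,\dots,t_k).
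\]
Each $t_i$ is a possibly empty sum of terms $c(\sum_{j\in J}x_j)$ with $c\in\act$. The nonterminals denote the least sets of tuples of BCCSP$(\act)$ processes that contain $(\nil,\dots,\nil)$ and are closed under componentwise sum and under the clauses.
\end{defi}

\begin{lem}\label{lem:code}
For every tuple grammar there is a finitary de Simone language with a unary operator $R_J$ for each nonterminal $R$ and each set $J$ of its positions, such that:
\begin{enumerate}
\item $R_J(z)\sim\sum_{i\in J}R_{\{i\}}(z)$ for every finite process $z$;
\item as $z$ ranges over the finite processes, $(R_{\{1\}}(z),\dots,R_{\{k\}}(z))$ ranges over exactly the tuples denoted by $R$.
\end{enumerate}
\end{lem}
\begin{proof}
We add each clause $\gamma$ as an action. For a clause as displayed above, we take the rule
\[
\frac{x\tran{\gamma}x'}{R_J(x)\tran{c}R'_{J'}(x')}
\]
whenever $c(\sum_{j\in J'}x_j)$ is a summand of some $t_i$ with $i\in J$. These operators do not increase depth, they map $\nil$ to $\nil$, and they distribute over $+$. Item (1) is immediate from the rules. By (1), the $R$-tuple of $\gamma z$ is the result of applying $\gamma$ to the $R'$-tuple of $z$. A prefix that is not a clause for $R$ gives the zero tuple. So (2) follows, by induction on $z$ in one direction and on the generation of the tuple in the other.
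\end{proof}

We need the following nonterminals. Here and below $c$ ranges over $\act$, while $\alpha,\beta,\delta$ range independently over $\{\nil,cz\}$.
\[
\begin{array}{l@{\qquad}l}
\Any(x)\Rightarrow\Any(cx)\\
\Any(x)\Rightarrow\Pair(cx,\nil) & \Any(x)\Rightarrow\Pair(\nil,cx)\\
\Any(x)\Rightarrow\Sim(cx,\nil) & \Sim(x,y)\Rightarrow\Sim(cx,cy)\\
\Eq(x,y,z)\Rightarrow\Eq(cx+\alpha,\,cy+\beta,\,\delta) & \Two(x,y,z)\Rightarrow\Two(cx+\alpha,\,cy,\,\delta)
\end{array}
\]

\begin{lem}\label{lem:gram}
$\Any$ and $\Pair$ denote all processes and all pairs. Moreover,
\begin{align*}
\Sim(p,q)&\iff q\sqsubseteq_Sp,\\
\Eq(p,q,s)&\iff s\sqsubseteq_Sq\equiv_Sp,\\
\Two(p,q,s)&\iff s\sqsubseteq_Sq\le^b_Sp .
\end{align*}
\end{lem}
\begin{proof}
The stated properties hold for the zero tuples and are preserved by sums and by the clauses. For the converse we use induction on depth. It suffices to generate, for each summand of each component, a tuple that contains this summand in that component and consists only of summands of the respective components. The sum of all these tuples is the given one. For $\Any$, $\Pair$ and $\Sim$ this is immediate.

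For $\Eq$, let $cz$ be a summand of $p$, $q$ or $s$. Choose a $c$-derivative $x$ of $p$ with $z\sqsubseteq_Sx$ that is $\sqsubseteq_S$-maximal among the $c$-derivatives of $p$. There are $c$-derivatives $y$ of $q$ and $x'$ of $p$ with $x\sqsubseteq_Sy\sqsubseteq_Sx'$, so $x\equiv_Sy$ by maximality. By induction $\Eq(x,y,z)$ holds, and a clause gives the required tuple.

For $\Two$, let $cz$ be a summand of $p$ or $s$. Both are simulated by $q$, so there are $c$-derivatives $y$ of $q$ and $x$ of $p$ with $z\sqsubseteq_Sy\le^b_Sx$. For a summand $cy$ of $q$, choose $x$ in the same way and take $z=\nil$. In both cases a clause applied to $\Two(x,y,z)$ gives the required tuple.
\end{proof}

\begin{exa}
For $\Sim$ the construction can be carried out with familiar operators. Add a copy $\bar c$ of each action $c$, let $\rho$ relabel each $\bar c$ as $c$, and let $\partial$ block all the copies. The pairs $(\rho(z),\partial(z))$ are exactly those in $\Sim$. So, apart from laws of bisimilarity, the 2-nested simulation preorder is axiomatized by
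\[
\rho(x)\ \preceq\ \rho(x)+\partial(x).
\]
\end{exa}

\subsection{Axioms for the preorders and their equivalences}

\begin{thm}\label{thm:pos}
The preorders
\[
\le^b_S,\quad \le^l_S,\quad \le^{lf}_S,\quad \le^{l\supseteq}_S,\quad \le^{lf\supseteq}_S,\quad \le^{l\supseteq}_T,\quad \le^{lf\supseteq}_T,
\]
the 3-nested simulation preorder, and all their kernels are finitely axiomatizable with auxiliary operators. In each case the language is finitary, and all the axioms are sound for bisimilarity except for one, which has a single variable.
\end{thm}
\begin{proof}
Let $\le$ be one of these preorders and $\equiv$ its kernel. For the first seven we use the laws of Proposition~\ref{prop:gen}, replacing $(\mathit{Abs}_T)$ by $(\mathit{Un})$ as allowed by Lemma~\ref{lem:un}. For 3-nested simulation we use, inside contexts, the law
\[
(\mathit{Abs}_2)\qquad cx\preceq cx+cy\quad\text{if }y\le^b_Sx .
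\]
It is sound because its two sides are 2-nested simulation equivalent. If $p\le q$ then $q\le^b_Sp$, so this law takes $p$ to $p+q$, and completeness follows as in the case $b$ of Proposition~\ref{prop:gen}.

\medskip\noindent\emph{The grammar.}
We add a nonterminal $\Step$ with the clauses
\[
\Any(x)\Rightarrow\Step(cx,cx),\qquad \Step(x,y)\Rightarrow\Step(cx,cy),
\]
and with those of the following clauses that correspond to laws for $\le$:
\[
\begin{array}{ll}
(\mathit{Abs}_S)& \Sim(x,y)\Rightarrow\Step(cx,\ cx+cy)\\
(\mathit{Abs}_2)& \Two(x,y,z)\Rightarrow\Step(cx,\ cx+cy)\\
(\mathit{Mer}_S)& \Eq(x,y,z)\Rightarrow\Step(c(x+y),\ cx+cy)\\
(\mathit{Mer})& \Pair(x,y)\Rightarrow\Step(c(x+y),\ cx+cy)\\
(\mathit{Un})& \Pair(x,y)\Rightarrow\Step(cx+cy,\ cx+cy+c(x+y)).
\end{array}
\]
Then $\Step$ contains the identity and is closed under contexts. By Lemma~\ref{lem:gram} it contains all the steps other than grafting, and it is contained in $\le$.

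Next we add a ternary nonterminal $\Top$. Each clause with conclusion $\Step(t_1,t_2)$ is copied with the same premise and with conclusion $\Top(t_1,t_2,\nil)$. If $\le$ has a grafting law, we also add
\[
\Any(x)\Rightarrow\Top(\nil,\nil,cx),\qquad \Top(x,y,z)\Rightarrow\Top(cx,cy,cz),
\]
and the appropriate one of
\[
(\mathit{Gr}_S)\ \ \Sim(x,y)\Rightarrow\Top(cx+cy,\,cx,\,cy),\qquad
(\mathit{Gr})\ \ \Any(y)\Rightarrow\Top(cy,\,\nil,\,cy).
\]
For each instance of the grafting law these clauses generate $(x+y,x,y+z)$, and then $(C[x+y],C[x],D[y+z])$. So in all cases
\begin{equation}\label{eq:steps}
\text{every step has the form $x+z\preceq y+z$ with $\Top(x,y,z)$.}
\end{equation}

Conversely, $\Top(x,y,z)$ implies $x+z\le y+z$. Without grafting this is clear. With grafting we prove it by induction on the generation of the triple, together with $y\equiv_Nx$ in the case $lf$ and $y\sqsubseteq_Nx$ in the case $lf{\supseteq}$. The only clause that needs an argument is the one with conclusion $\Top(cx,cy,cz)$. The roots of $cx+cz$ and $cy+cz$ are suitably related because $x$ and $y$ are. The derivative $x$ is matched by $y$, and $z$ by itself. All longer computations are matched because $x+z\le y+z$.

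\medskip\noindent\emph{The preorders.}
Apply Lemmas~\ref{lem:code} and~\ref{lem:elim}, and add to the resulting equations the axiom
\[
\Top_{\{1,3\}}(x)\ \preceq\ \Top_{\{2,3\}}(x).
\]
We have just seen that it is sound. By~\eqref{eq:steps} it proves every step, so the system is complete.

\medskip\noindent\emph{The kernels, except those of $\le^{l\supseteq}_S$ and $\le^{lf\supseteq}_S$.}
Here $p\le q$ implies that $p$ and $q$ are equivalent for the constraint. For $N=T$ this holds because $p\le q$ gives trace inclusion in both directions. It follows that $q\le p+q\le q$. Therefore
\[
\Top_{\{1,2,3\}}(x)\ \simeq\ \Top_{\{2,3\}}(x)
\]
is sound. For each step $p_i\preceq p_{i+1}$ it proves $p_i+p_{i+1}\simeq p_{i+1}$. The relation ``$p+q\simeq q$ is provable'' is transitive, so we can prove $p+q\simeq q$ whenever $p\le q$. If $p\equiv q$ we obtain $p\simeq p+q\simeq q$.

\medskip\noindent\emph{The two remaining kernels.}
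Now $q\le p+q$ requires $p\sqsubseteq_Sq$, and we build this requirement into the grammar. Only the nonterminals $\Any,\Pair,\Sim,\Step,\Top$ and the laws $(\mathit{Abs}_S)$, $(\mathit{Mer})$, $(\mathit{Gr})$ are involved. Define the \emph{principal part} of a tuple as the sum of both components for $\Pair$, and as the first component otherwise. By inspection, the principal part of the conclusion of each clause is either $\nil$ or $c\pi$, where $\pi$ is the principal part of its premise.

For each nonterminal $R$ add a nonterminal $R^+$ with one more component, and the clauses $\Any(u)\Rightarrow R^+(\nil,\dots,\nil,cu)$. For each old clause $R'(\bar x)\Rightarrow R(\bar t)$ add
\[
R'(\bar x)\Rightarrow R^+(\bar t,\nil)\qquad\text{or}\qquad (R')^+(\bar x,u)\Rightarrow R^+(\bar t,cu),
\]
according as the principal part of $\bar t$ is $\nil$ or $c\pi$. Then $R^+(\bar p,u)$ holds if and only if $R(\bar p)$ holds and $u$ simulates the principal part of $\bar p$. The direct implication is clear. For the converse we use induction on the generation of $\bar p$, for all $u$ at once. The zero tuple and sums are immediate, since $u+u\sim u$. For a clause we apply its new version, choosing a $c$-derivative of $u$ that simulates $\pi$ when one is needed, and then add $(\nil,\dots,\nil,u)$.

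We apply Lemmas~\ref{lem:code} and~\ref{lem:elim} to this grammar and take the axiom
\[
\Top^+_{\{1,2,3,4\}}(x)\ \simeq\ \Top^+_{\{2,3,4\}}(x).
\]
Its instances are the equations $x+y+z+u\simeq y+z+u$ with $\Top(x,y,z)$ and $x\sqsubseteq_Su$. They are sound: one direction follows from $x+z\le y+z$ and the other from $(\mathit{Abs}_S)$.

Let $p\equiv q$ and take a sequence of steps from $p$ to $q$. All its terms are $\equiv$-equivalent, and hence simulation equivalent. Write a step $p_i\preceq p_{i+1}$ as in~\eqref{eq:steps}. Then $x\sqsubseteq_Sp_i\sqsubseteq_Sp_{i+1}$, so the instance with $u=p_{i+1}$ proves $p_i+p_{i+1}\simeq p_{i+1}$. As before we get $p+q\simeq q$, and symmetrically $p+q\simeq p$.
\end{proof}

Corollary~\ref{cor:neg} and Theorem~\ref{thm:pos} together establish Table~\ref{tab:main}.

\begin{rem}
The last proof does not need two actions in $\act$. Over a single action, $\sqsubseteq_T$ and $\sqsubseteq_S$ coincide on finite processes, so the axioms for the layer $S$ also axiomatize the layer $T$. Thus the assumption of two actions in Corollary~\ref{cor:neg} cannot be dropped.
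\end{rem}

For impossible futures we can dispense with auxiliary actions altogether.

\begin{prop}\label{prop:if}
The kernels of $\le^{lf\supseteq}_T$ and $\le^{l\supseteq}_T$ have finite sound equational axiomatizations that are ground-complete for the whole of a finitary de Simone language with set of actions $\act$.
\end{prop}
\begin{proof}
Each of the two preorders has a finite axiomatization $E$ over BCCSP. This is proved in~\cite{CFG15} for the first, and follows from Proposition~\ref{prop:gen} and Lemma~\ref{lem:un} for the second.

We introduce an operator $\App(w,e,\bar s,x)$, with $\bar s=(s_d)_{d\in\act}$. For each $c\in\act$ it has three rules with label $c$:
\begin{itemize}
\item premise $s_c\tran{b}y$ and target $y$;
\item premises $w\tran{c}w'$, $e\tran{a}e'$ and $s_d\tran{a}s'_d$ for all $d$, and target $\App(w',e',\bar s',x)$;
\item premises $w\tran{c}w'$ and $e\tran{b}e'$, and target $x$.
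\end{itemize}
It preserves finiteness, by induction on the depth of $w$. Given a context
\[
C=r_0+c_1(r_1+\dots+c_{m-1}(r_{m-1}+c_m[\ ])\cdots),\qquad m\ge1,
\]
take $w=c_1\cdots c_m\nil$, $e=a^{m-1}b\nil$ and $s_d=s_d^0$, where
\[
s_d^m=\nil,\qquad s_d^i=as_d^{i+1}+\sum\{br'\mid r_i\tran{d}r'\}.
\]
Then $\App(w,e,\bar s,p)\sim C[p]$ for every $p$.

To the equations of Lemma~\ref{lem:elim} we add, for each $t\preceq u$ in $E$ and with fresh variables $\bar z,v$,
\[
t+u\simeq u,\qquad \App(\bar z,t+v)+\App(\bar z,u+v)\simeq\App(\bar z,u+v).
\]
They are sound because $p\le q$ implies $p+q\equiv q$. They prove $p_i+p_{i+1}\simeq p_{i+1}$ for every application $p_i\preceq p_{i+1}$ of an axiom of $E$ in a BCCSP context, and we conclude as in Theorem~\ref{thm:pos}.
\end{proof}

\section{One conditional axiom for all the semantics}\label{sec:can}

Theorem~\ref{thm:neg} shows that unconditional axioms are too weak for possible futures. We now show that very little has to be added, and that the addition need not depend on the semantics. Let $\#\notin\act$ and consider
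\[
(\mathit{Can})\qquad \#x\preceq\#y\ \Rightarrow\ x\preceq y .
\]
Its premise has to be derived within the proof system itself. It is valid for all the preorders of Definition~\ref{def:sem} and for their kernels.

\begin{thm}\label{thm:can}
Let $\le$ be a preorder on the finite processes over $\act\cup\{\#\}$ that contains bisimilarity, satisfies $(\mathit{Can})$, and is a precongruence in every finitary de Simone language over these actions. The following are equivalent.
\begin{enumerate}
\item The restriction of $\le$ to closed BCCSP$(\act)$ terms is recursively enumerable.
\item In some such language, $(\mathit{Can})$ and finitely many sound inequations prove $p\preceq q$ for all closed BCCSP$(\act)$ terms with $p\le q$.
\end{enumerate}
\end{thm}
\begin{proof}
For (2)$\Rightarrow$(1), enumerate all derivations. For the converse, let $(p_j,q_j)_{j\ge0}$ be a computable enumeration of the pairs in question. We represent a number $i$ by the process $\underline i=\#^ia\nil$.

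First we define operators that build trees. For $f=\opn$ and for $f=\cls_e$, with $e\in\act$, take the rules
\[
\frac{x\tran{c}x'}{f(x,y)\tran{c}x'}\ (c\in\act),\qquad
\frac{x\tran{\#}x'\quad y\tran{\#}y'}{f(x,y)\tran{\#}f(x',y')},
\]
and in addition
\[
\frac{y\tran{a}y'}{\opn(x,y)\tran{\#}\nil},\qquad
\frac{x\tran{\#}x'\quad y\tran{a}y'}{\cls_e(x,y)\tran{e}x'} .
\]
Let $t$ be a finite tree whose $\#$-transitions form a single path of length $i$ from the root. Then $\opn(t,\underline i)$ extends this path to a new leaf. If $i\ge1$, $\cls_e(t,\underline{i-1})$ relabels its last transition as $e$. Any finite tree over $\act$ is built from $\nil$ by these operations, following a depth-first traversal.

Since counter machines compute all computable functions~\cite{Min67}, there is a deterministic counter machine with two additional tree registers that behaves as follows. Besides the usual instructions, it can apply $\opn$ or $\cls_e$ to a tree register and a counter, resetting that counter. Started with $j$ in its first counter, zero in the others and $\nil$ in both tree registers, it halts with $p_j$ and $q_j$ in those registers, up to bisimilarity.

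For each control state $s$ and each $i\in\{1,2\}$ we introduce an operator $M^i_s(x,\bar y,z_1,z_2)$, whose arguments are a clock, the counters and the tree registers. Every rule has label $\#$ and consumes one action of the clock.

In a new initial state, consuming $a$ increments the first counter and consuming $\#$ starts the program. After that every rule consumes $\#$ and executes one instruction. An increment replaces $y$ by $\#y$ in the target. A decrement uses a premise $y\tran{\#}y'$. A successful test for zero uses a premise $y\tran{a}y'$ and puts $\underline0$ in the target. A tree instruction replaces a register $z$ by $\opn(z,y)$ or $\cls_e(z,y)$, and the counter $y$ by $\underline0$. In the halting state, the target of $M^i_s$ is $z_i$. This is the only difference between $i=1$ and $i=2$.

All these rules are in de Simone format. Every new operator preserves finiteness, by induction on the depth of its first argument. Let $F_i(x)$ be the term for the initial state with clock $x$, zero counters and empty trees. To the equations of Lemma~\ref{lem:elim} we add
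\[
F_1(x)\preceq F_2(x).
\]
For any clock, the two sides unfold into the same finite tree of $\#$-transitions. The only difference is that some leaves carry $p_j$ on the left and $q_j$ on the right, where $j$ depends on the leaf. Hence the axiom is sound. With the clock $a^j\#^m\nil$, for $m$ large enough, it proves $\#^\ell p_j\preceq\#^\ell q_j$ for some $\ell$. Then $(\mathit{Can})$ gives $p_j\preceq q_j$.
\end{proof}

\begin{rem}
Let $\mathsf{tail}(p)$ behave as the sum of the $\#$-derivatives of $p$. Its rules look two steps ahead, so they are not in de Simone format. For a nonempty word $w$, the $w$-derivatives of $\mathsf{tail}(p)$ are the $\#w$-derivatives of $p$. By induction on $n$, this operator therefore preserves every $\sqsubseteq_n$. The equation $\mathsf{tail}(\#x)\simeq x$ makes $(\mathit{Can})$ derivable. So Theorem~\ref{thm:neg} fails as soon as this one operator with lookahead is admitted.
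\end{rem}

\section{Conclusions and some future work}\label{sec:concl}

Over BCCSP, the equivalences of 2-nested simulation, possible futures and impossible futures all fail to be finitely axiomatizable. We have seen that they fail for different reasons. For 2-nested simulation and impossible futures the language is too poor, and finite-state operators repair it. For possible futures, trace simulation and the nested trace semantics, no de Simone operators can replace conditional reasoning of the kind proposed in~\cite{FGPR13}. The distinction is again one between branching and linear time, now at the level of constraints. A summand that is redundant for simulation is dominated by a single other summand, whereas one that is redundant for traces may need arbitrarily many.

Some cases remain open. We do not know whether $n$-nested simulation, for $n\ge4$, is finitely axiomatizable with auxiliary operators without $(\mathit{Can})$. Our axiomatizations for the layer $S$ use auxiliary actions and are complete for the processes over the original actions; we do not know whether those actions can be avoided, as they can for impossible futures. We have not studied the deterministic branching semantics of~\cite{FGPR13}, although the one in the layer $T$ falls under Corollary~\ref{cor:neg}. Finally, the proof of Theorem~\ref{thm:neg} uses the linearity of the rules. It would be interesting to know whether GSOS operators that copy their arguments, and still preserve possible futures, can escape it.

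\end{document}
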